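# Hypocoercivity and fast reaction limit for complex balanced mass-action networks with kinetic transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** Favre and Schmeiser proved exponential decay on the torus, algebraic decay in the whole space, and a diffusion limit for first-order reaction networks with kinetic transport. We extend all three results to complex balanced mass-action networks of arbitrary order, near equilibrium. There may be any number of conservation laws and nonmoving species. Decay holds if and only if no conservation law involves only nonmoving species. The perturbation need only be small in a supremum norm, with no regularity, and the threshold is independent of the size of the domain and of the Knudsen number. The decay rates have optimal order, and the fast reaction limit is a nonlinear cross-diffusion system. For the original first-order model we also determine the exact exponential rate.

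## 1. Model and results

### 1.1 The model

Consider species $S_1,\dots,S_N$ and finitely many reactions $y_r\to y_r'$, with complexes $y_r,y'_r\in\mathbb N_0^N$ and rates $k_r>0$. Every species occurs in some complex. We allow $y_r=y_r'$, which describes thermalizing collisions.

Let $\mathcal M$ be the set of moving species. For $i\in\mathcal M$, let $\mu_i=M_i(v)\,dv$ be a probability measure on $\mathbb R^d$, $d\ge1$, with mean zero, covariance $\theta_iI$ and finite fourth moment, for example a Maxwellian. For $i\notin\mathcal M$, let $\mu_i=\delta_0$ and $\theta_i=0$.

Write the phase space distribution of $S_i$ as $h_i\mu_i$, with density $\rho_i=\int h_i\,d\mu_i$. Reactants are chosen independently of their velocities, and products are emitted with the laws $\mu_i$:
$$
\partial_th_i+v\cdot\nabla_xh_i=\sum_rk_ry'_{ri}\rho^{y_r}-\nu_i(\rho)h_i,\qquad \nu_i(\rho)=\sum_{r:\,y_{ri}\ge1}k_ry_{ri}\,\rho^{y_r-e_i}. \tag{1}
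$$
The position lies in $\Omega=\mathbb R^d$ or in $\Omega=\mathbb R^d/\ell\mathbb Z^d$ with $\ell\ge1$. Smaller periods are covered by passing to a multiple.

We assume that the network is *complex balanced* at some $c\in(0,\infty)^N$ [HJ]. With $\bar k_r=k_rc^{y_r}$, this means
$$
\sum_r\bar k_r\big(\phi(y_r')-\phi(y_r)\big)=0\quad\text{for every function }\phi. \tag{2}
$$
Every complex is then a reactant complex, so $\nu_i(c)>0$. The space of conservation laws is
$$Z=\{w\in\mathbb R^N:\ w\cdot y_r=w\cdot y_r'\text{ for all }r\}.$$
Our structural condition is:

**(H)** If $w\in Z$ and $w_i=0$ for all $i\in\mathcal M$, then $w=0$.

For example, the enzyme network $E+S\rightleftharpoons C\rightleftharpoons E+P$ satisfies (H) exactly when at least two of the groups $\{E\}$, $\{C\}$, $\{S,P\}$ contain a moving species.

Put $h_i=c_i(1+g_i)$. Let $V=\bigoplus_iL^2(c_i\mu_i)$, with norm $|\cdot|$ and scalar product $\langle\cdot,\cdot\rangle$. We use
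$$
\|g\|=\|g\|_{L^2(\Omega;V)},\qquad \|g\|_1=\sum_ic_i\iint|g_i|\,dx\,d\mu_i,\qquad \|g\|_*^2=\sum_ic_i\int\|g_i(\cdot,v)\|_{L^\infty_x}^2d\mu_i .
$$
The norm $\|g\|_*$ is at most a constant times $\sup|g_i|$. The norm $\|g\|_X$ is defined like $\|g\|_*$, with $L^\infty_{t,x}$ in place of $L^\infty_x$. A *solution* is a mild solution whose $X$-norm is finite on bounded time intervals.

### 1.2 Previous results

Favre and Schmeiser [FS] treat connected, weakly reversible first-order networks with at least one moving species. They prove exponential decay in $\|\cdot\|$ on the torus, with a computable lower bound for the rate. They also prove decay like $t^{-d/4}$ on $\mathbb R^d$, and weak convergence to the heat equation in the fast reaction limit. They use the method of [DMS, BDMMS], and list collisions and second-order reactions among the desirable extensions.

For single-species linear relaxation models, sharper rates are given in [ADSW], and the slow spectral mode is known (see [K] and its references). Self-similar asymptotics and uniform-in-time diffusion limits are proved in [CMT].

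The nonlinear results for (1) that I know concern the single reaction $\emptyset\rightleftharpoons S_1+S_2$ on a torus, with both species moving. Neumann and Schmeiser [NS] prove local exponential stability and the fast reaction limit. Favre, Pirner and Schmeiser [FPS] remove the smallness assumption, add scattering, and derive a reaction–diffusion limit. The supremum bounds in both papers come from a maximum principle specific to that reaction.

General complex balanced networks have been treated with diffusion in place of kinetic transport [DFT]. For partially dissipative hyperbolic systems, global existence uniform in the relaxation parameter is known for small data in critical Besov spaces of continuous functions [CD].

### 1.3 New results

**Theorem 1.** *Assume (2) and (H). There are $\delta,\lambda,C>0$, independent of $\Omega$ and in particular of $\ell$, such that the following holds whenever $\|g_0\|_*\le\delta$.*

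*(a) Equation (1) has a unique global solution, and $\|g\|_X\le C\|g_0\|_*$ on $(0,\infty)$. If $h_0\ge0$, then $h\ge0$.*

*(b) On the torus, let $g_\infty$ be the constant equilibrium $e^w-1$, $w\in Z$, with the same conserved totals as $g_0$. Then*
$$
\|g(t)-g_\infty\|\le Ce^{-\lambda t/\ell^2}\|g_0-g_\infty\|,\qquad \|g(t)-g_\infty\|_*\le Ce^{-\lambda t/\ell^2}\|g_0-g_\infty\|_* .
$$
*If $Z\neq\{0\}$, the time scale $\ell^2$ is optimal.*

*(c) On $\mathbb R^d$, if $\|g_0\|_1$ and $\|g_0\|$ are finite (they need not be small), then*
$$
\|g(t)\|\le C\big(\|g_0\|_1+\|g_0\|+\|g_0\|^2\big)(1+t)^{-d/4}.
$$
*If moreover $\int w\cdot(\rho_0-c)\,dx\ne0$ for some $w\in Z$, then $\liminf_{t\to\infty}t^{d/4}\|g(t)\|>0$.*

*Conversely, if (H) fails, there are arbitrarily small nonconstant steady states, and the decay in (b) and (c) fails.*

**Theorem 2.** *Assume (2) and (H), and let $\|g_0\|_*\le\delta$ with $\delta$ small enough. For $0<\varepsilon\le1$, let $h^\varepsilon$ solve (1) with left side $\varepsilon^2\partial_th_i+\varepsilon v\cdot\nabla_xh_i$ and datum $h_0$. The estimates in Theorem 1(a),(b) hold uniformly in $\varepsilon$.*

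*As $\varepsilon\to0$, $h^\varepsilon\to\rho(t,x)$ strongly in $L^2_{\rm loc}([0,\infty)\times\Omega;V)$. The limit satisfies $(\log(\rho_i/c_i))_i\in Z$ and, in the weak sense,*
$$
\partial_t(w\cdot\rho)=\operatorname{div}\sum_i\frac{w_i\theta_i}{\nu_i(\rho)}\nabla\rho_i,\qquad w\cdot\rho|_{t=0}=w\cdot\rho_0\qquad(w\in Z). \tag{3}
$$
*It is the unique such solution with $\|\rho-c\|_\infty+[\nabla\rho]$ sufficiently small, where $[\,\cdot\,]$ is defined in (7).*

In the setting of [FS], $Z$ is spanned by $(1,\dots,1)$, so (H) says that some species moves. The equation is then linear and contractive in $\|\cdot\|$. Scaling and density remove the condition $\|g_0\|_*\le\delta$ from the $L^2$ statements. Thus Theorems 1 and 2 contain the three main theorems of [FS].

In that setting we also find the best exponent. Let $k=(k_{ij})$ be irreducible, where $k_{ij}$ is the rate of $S_j\to S_i$, and let $K_i=\sum_jk_{ji}>0$. Suppose that $\mathcal M\ne\emptyset$ and that the $M_i$ are Maxwellians. Set
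$$
\varphi_i(\lambda)=\int_0^\infty\exp\Big((\lambda-K_i)s-\frac{2\pi^2\theta_i}{\ell^2}s^2\Big)\,ds .
$$
Let $\lambda_1>0$ be the unique number at which $\operatorname{diag}(\varphi_i(\lambda))\,k$ has spectral radius one. Let $\lambda_0>0$ be the least value of $-\operatorname{Re}z$ over the nonzero eigenvalues $z$ of $k-\operatorname{diag}(K_i)$, with $\lambda_0=\infty$ if $N=1$.

**Theorem 3.** *For this first-order model on the torus, put*
$$\lambda_*=\min\Big\{\lambda_0,\ \lambda_1,\ \min_{i\in\mathcal M}K_i\Big\}.$$
*An estimate $\|g(t)-g_\infty\|\le Ce^{-\lambda t}\|g_0-g_\infty\|$ for all $L^2$ data holds if $\lambda<\lambda_*$, and fails if $\lambda>\lambda_*$.*

For nonlinear networks our results are perturbative and the constants are not explicit. In particular, they do not contain the large-data theorem of [FPS] for its particular reaction.

The main difficulty is uniformity in $\ell$. Treating the nonlinearity as a bounded perturbation of the linearized semigroup forces $\delta\to0$ as $\ell\to\infty$. This gives nothing on $\mathbb R^d$, and no nonlinear fast reaction limit. We instead subtract a smoothed local equilibrium and estimate the remainder in a parabolically scaled norm. That norm is adapted from the work of Koch and Lamm [KL] on parabolic systems.

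## 2. Structure of the equation

Throughout, $C$ and $\kappa$ denote positive constants independent of $\ell$ and of the time interval. We identify $\mathbb R^N$ with the $v$-independent elements of $V$, and complexify when taking Fourier transforms. Let $P$ and $\Pi$ be the orthogonal projections of $V$ onto $\mathbb R^N$ and $Z$. Thus $(Pg)_i=\int g_i\,d\mu_i$. We write
$$a=Pg,\qquad u=\Pi g,\qquad g^\perp=g-u,\qquad T=v\cdot\nabla_x,\qquad\theta=\operatorname{diag}(\theta_i).$$
For $w\in Z$ we have $\langle w,u\rangle=w\cdot(\rho-c)$. Equation (1) becomes
$$
(\partial_t+T)g=Q(g):=\mathcal R(a)-\nu[a](g-a), \tag{4}
$$
where
$$c_i\mathcal R_i(a)=\sum_r\bar k_r(y'_{ri}-y_{ri})(1+a)^{y_r},\qquad \nu[a]=\operatorname{diag}\big(\nu_i(c(1+a))\big).$$
The definition of $Z$ gives $\Pi Q=0$.

Taking $\phi(y)=y_ie^{w\cdot y}$ in (2) shows that
$$\mathcal R(e^w-1)=0\qquad(w\in Z). \tag{5}$$
The map $w\mapsto\Pi(e^w-1)$ on $Z$ is strictly monotone, hence injective, and its derivative at $0$ is the identity. Near $0$ these equilibria therefore form a smooth graph
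$$
E(z)=z+\Phi(z)\quad(z\in Z),\qquad \Pi\Phi=0,\quad\Phi(0)=0,\quad\Phi'(0)=0 .
$$

If a nonzero $w\in Z$ vanishes on $\mathcal M$, then (5) shows that $g=e^{s(x)w}-1$ is stationary for every bounded function $s$. This proves the converse in Theorem 1. From now on we assume (H).

The linearization of $Q$ at $0$ is $Lg=Ba-\nu(g-a)$, where $B=\mathcal R'(0)$ and $\nu=\nu[0]$. We have $\Pi B=0$ and, by (5), $B\Pi=0$. Hence $\Pi L=L\Pi=0$. Taking $\phi(y)=|y\cdot a|^2$ in (2) gives
$$
-\operatorname{Re}\langle Lg,g\rangle=\langle\nu(g-a),g-a\rangle+\frac12\sum_r\bar k_r|(y'_r-y_r)\cdot a|^2\ge\kappa|g^\perp|^2. \tag{6}
$$
The inequality holds because the sum is a nonnegative form in finitely many variables whose kernel is $Z$.

For $\xi\in\mathbb R^d$, put $\tau=\mathrm i\,v\cdot\xi$ and $m=|\xi|(1+|\xi|^2)^{-1/2}$. The next lemma follows the mode-by-mode method of [DMS, BDMMS].

**Lemma 4.** *There are quadratic forms $H_\xi$ on $V$, with $\frac12|g|^2\le H_\xi(g)\le2|g|^2$, that have the following property. If $0\le s\le1$, $g'=(L-\tau-s\Pi)g+F$ and $\Pi F=0$, then*
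$$
\frac d{dt}H_\xi(g)+\kappa\big(|g^\perp|^2+(m^2+s)|u|^2\big)\le C|F|^2 .
$$

*Proof.* By (6),
$$\frac d{dt}|g|^2\le-\kappa|g^\perp|^2-2s|u|^2+C|F|^2.$$
Since $\Pi\tau\Pi=0$, we have $u'=-\Pi\tau g^\perp-su$ and
$$
\frac d{dt}\langle\tau u,g\rangle=-|\tau u|^2+\langle\tau u',g^\perp\rangle+\langle\tau^2u,g^\perp\rangle+\langle\tau u,Lg^\perp+F\rangle .
$$
The fourth moments give $|\tau^2u|\le C|\xi|^2|u|$, which also justifies this identity for mild solutions. By (H),
$$|\tau u|^2=|\xi|^2\sum_ic_i\theta_i|u_i|^2\ge\kappa|\xi|^2|u|^2.$$
Hence $I=(1+|\xi|^2)^{-1}\operatorname{Re}\langle\tau u,g\rangle$ satisfies $|I|\le C|g|^2$ and
$$I'\le-\kappa m^2|u|^2+C|g^\perp|^2+Cm|u|\big(|g^\perp|+|F|\big).$$
Apply Young's inequality and take $H_\xi=|g|^2+\beta I$ with a small fixed $\beta>0$. ∎

## 3. Linear estimates for bounded data

In Sections 3, 4 and 6, functions on the torus are regarded as periodic functions on $\mathbb R^d$. Fix $p=d+3$. For $G$ on $(0,t_*)\times\mathbb R^d$, extended by zero, define
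$$
[G]=\sup_{R>0,\ x_0}R\Big(R^{-d-2}\int_{R^2/2}^{R^2}\int_{B_R(x_0)}|G|^p\,dx\,dt\Big)^{1/p},\qquad\|G\|_Y=\|G\|_\infty+[G]. \tag{7}
$$
For functions that also depend on $v$, set
$$\|g\|_{\mathcal Y}^2=\sum_ic_i\int\|g_i(\cdot,\cdot,v)\|_Y^2\,d\mu_i.$$
If $t_*<\infty$, this norm is finite whenever $\|g\|_X$ is.

By Minkowski's inequality, velocity moments of order at most two map $\mathcal Y$ boundedly to $Y$. Likewise, convolution in $x$ with a finite measure is bounded on $Y$ and $\mathcal Y$. We need two further facts:
$$
\|G(\cdot-s,\cdot-y)\|_Y\le C(1+s)^{1/2}\|G\|_Y\qquad(s\ge0,\ y\in\mathbb R^d), \tag{8}
$$
$$
\int_0^s\int_{B_1(x_0)}|G|\,dx\,dt\le C\sqrt s\,[G]\qquad(0<s\le1). \tag{9}
$$
For (8), use $\|G\|_\infty$ when $R^2\le4s$. Otherwise the shifted time interval lies in $(R^2/4,R^2)$, so boundedly many cylinders of comparable size cover the shifted cylinder. For (9), the slab $R^2/2<t<R^2$ contributes at most $CR[G]$; sum over $R^2=2^{-n}s$.

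A function of $\xi$ will also denote the corresponding Fourier multiplier in $x$. Fix an even $\chi\in C_c^\infty$ with $0\le\chi\le1$, equal to $1$ on $|\xi|\le1$ and to $0$ on $|\xi|\ge2$.

**Lemma 5.** *Let $\psi$ be a dilate of $\chi$ and $t_*<\infty$. Solutions of $(\partial_t+T-L+\psi\Pi)g=F$ satisfy*
$$
\|g\|_{\mathcal Y}\le C_\psi\big(\|g_0\|_*+\|F\|_{\mathcal Y}\big),\qquad
\int_0^{t_*}\|g\|_*\,dt\le C_\psi\Big(\|g_0\|_*+\int_0^{t_*}\|F\|_*\,dt\Big).
$$

*Proof.* Since $\inf_\xi(m^2+\psi)>0$, Lemma 4 provides $0<\gamma<\min_i\nu_i(c)$ such that $A_\xi=L-\tau-\psi(\xi)\Pi$ satisfies $|e^{tA_\xi}|\le Ce^{-2\gamma t}$ for all $\xi$. Thus $(z-A_\xi)^{-1}$ is uniformly bounded on
$$\Sigma=\{(z,\xi):\operatorname{Re}z\ge-\gamma,\ \xi\in\mathbb R^d\}.$$

*A renewal equation.* Put $\mathcal K=\nu+B-\psi\Pi$, so that the equation reads $(\partial_t+T+\nu)g=\mathcal Ka+F$. Define
$$
\mathcal SF(t,x,v)=\int_0^te^{-\nu s}F(t-s,x-sv,v)\,ds,\qquad b=e^{-\nu t}g_0(x-tv,v)+\mathcal SF.
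$$
Then
$$
g=b+\mathcal S\mathcal Ka,\qquad a=Pb+\omega*\mathcal Ka. \tag{10}
$$
Here $\omega=\operatorname{diag}(\omega_i)$ is a measure on $[0,\infty)\times\mathbb R^d$. For moving species, $\omega_i=e^{-\nu_i(c)s}s^{-d}M_i(y/s)\,ds\,dy$. For the others, $\omega_i=e^{-\nu_i(c)s}ds\otimes\delta_0$.

*Inversion.* We use the Wiener–Gelfand argument. Consider the commutative convolution Banach algebra
$$
\mathcal A=\mathbb C\delta_{(0,0)}\oplus\mathcal A_1\oplus\mathcal A_2,\qquad\mathcal A_1=L^1(e^{\gamma s}ds)\otimes\delta_0,\quad\mathcal A_2=L^1(e^{\gamma s}ds\,dy),
$$
of measures supported in $s\ge0$. The kernel of $a\mapsto\omega*\mathcal Ka$ has entries in $\mathcal A$.

A character of $\mathcal A$ that does not vanish on the ideal $\mathcal A_2$ is determined by its restriction to it. It is therefore the Laplace–Fourier transform at a point of $\Sigma$. The other characters are those of $\mathbb C\delta_{(0,0)}\oplus\mathcal A_1$: the Laplace transforms at $\operatorname{Re}z\ge-\gamma$, and the coefficient of $\delta_{(0,0)}$. These are pointwise limits of the first kind, as $|\xi|\to\infty$ (Riemann–Lebesgue) and as $z\to+\infty$, respectively. Hence an element of $\mathcal A$ whose transform is bounded away from zero on $\Sigma$ is invertible.

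On $\mathbb C^N$ we have $\hat\omega=P(z+\nu+\tau)^{-1}$. The resolvent identity gives
$$
(1-\hat\omega\hat{\mathcal K})^{-1}=1+P(z-A_\xi)^{-1}\hat{\mathcal K}.
$$
This matrix is bounded on $\Sigma$, so $\det(1-\hat\omega\hat{\mathcal K})$ is bounded away from zero there. By Cramer's rule in $\mathcal A$, the second equation in (10) yields $a=\alpha*Pb$ for some $\alpha\in\mathcal A^{N\times N}$.

*The estimates.* We now have $g=b+\mathcal S\mathcal K(\alpha*Pb)$. The term $e^{-\nu t}g_0(x-tv,v)$ satisfies both bounds directly. Apart from the bounded operator $P$, every operator in this formula is, for fixed $v$, an integral of translations by $(s,y)$ with $s\ge0$. The measures involved integrate $e^{\gamma s}$, uniformly in $v$. Minkowski's inequality and (8) give the first bound. Minkowski's inequality alone gives the second. ∎

By (H), $D=\Pi\nu^{-1}\theta|_Z$ is symmetric and positive definite on $Z$. The following is essentially the linear estimate of [KL]; we include its proof.

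**Lemma 6.** *A bounded $Z$-valued weak solution of $\partial_tW-D\Delta W=\operatorname{div}G$ satisfies*
$$\|W\|_\infty+[\nabla W]\le C\big(\|W_0\|_\infty+[G]\big).$$

*Proof.* Diagonalize $D$, and let $\Gamma$ be the resulting scalar heat kernel. Bounded solutions are unique, so it suffices to estimate Duhamel's formula. The contribution of $W_0$ is bounded by $C\|W_0\|_\infty$, and its gradient by $Ct^{-1/2}\|W_0\|_\infty$.

Let now $W_0=0$. By scaling and translation, it suffices to bound $W$ in $L^\infty$ and $\nabla W$ in $L^p$ on $(\frac12,1)\times B_1$. Split $G=G_1+G_2$, where $G_1$ is the restriction of $G$ to $(\frac14,1)\times B_2$.

We have $\|G_1\|_{L^p}\le C[G]$. Since $p>d+2$, $\nabla\Gamma\in L^{p'}((0,1)\times\mathbb R^d)$, which gives the $L^\infty$ bound for this part. The gradient bound is the classical $L^p$ boundedness of space-time convolution with $\nabla^2\Gamma$ [LSU, Ch. IV].

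For $(t,x)\in(\frac12,1)\times B_1$ and $(s,y)$ in the support of $G_2$ with $s<t$,
$$(|\nabla\Gamma|+|\nabla^2\Gamma|)(t-s,x-y)\le C(1+|y|)^{-d-1}.$$
Summing (9) over unit balls bounds both contributions of $G_2$ by $C[G]$. ∎

**Proposition 7.** *Let $(\partial_t+T-L)g=F$ on $(0,t_*)$, with $t_*<\infty$, $\|g\|_X+\|F\|_X<\infty$ and $\Pi F=0$. Put $U=\chi u$. Then*
$$
\|u\|_\infty+\|\nabla U\|_Y+\|g-U\|_{\mathcal Y}\le C\mathcal N,\qquad\mathcal N=\|g_0\|_*+\|F\|_{\mathcal Y}.
$$

*Proof.* Let $0<\eta\le\frac12$, to be chosen, and put $\chi_\eta(\xi)=\chi(\xi/\eta)$. Its kernel has an $L^1$ norm independent of $\eta$, and it commutes with the equation. We treat $(1-\chi_\eta)g$ and $\chi_\eta g$ separately.

The first part is annihilated by $\psi=\chi_{\eta/2}$. Lemma 5 bounds its $\mathcal Y$-norm by $C_\eta\mathcal N$. This controls its contribution to all three terms.

We may therefore assume that $g$ and $F$ have frequencies in $|\xi|\le2\eta$. Then $U=u$, and each $x$-derivative gains a factor $C\eta$ in $L^\infty$ and in $Y$ (Bernstein's inequality). The constants below do not depend on $\eta$.

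Put $q=g-u$ and $j=P(vq)$. Then $\partial_tu=-\operatorname{div}\Pi j$ and
$$(\partial_t+T-L+\chi\Pi)q=F-Tu+\operatorname{div}\Pi j.$$
Lemma 5 with $\psi=\chi$ gives
$$
\|q\|_{\mathcal Y}\le C\big(\mathcal N+\|\nabla u\|_Y+\eta\|q\|_{\mathcal Y}\big). \tag{11}
$$
The first velocity moment of the equation is
$$\partial_tj+\theta\nabla u+\operatorname{div}P(v\otimes v\,q)=-\nu j+P(vF).$$
Consequently $W=u-\operatorname{div}\Pi\nu^{-1}j$ solves $\partial_tW-D\Delta W=\operatorname{div}G$ with
$$
G=D\nabla(u-W)+\Pi\nu^{-1}\big(\operatorname{div}P(v\otimes v\,q)-P(vF)\big).
$$
Here $\|W_0\|_\infty\le C\mathcal N$, $\|u-W\|_Y\le C\eta\|q\|_{\mathcal Y}$ and $\|G\|_Y\le C(\mathcal N+\eta\|q\|_{\mathcal Y})$. Lemma 6, together with $\|\nabla W\|_\infty\le C\|W\|_\infty$, yields
$$\|u\|_\infty+\|\nabla u\|_Y\le C\big(\mathcal N+\eta\|q\|_{\mathcal Y}\big).$$
Insert this in (11), and fix $\eta$ small enough to absorb the finite term $\eta\|q\|_{\mathcal Y}$. ∎

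## 4. Global existence

Let $g$ solve (4) with $\|g\|_X$ small. Define
$$
U=\chi u,\qquad q=g-E(U),\qquad\tilde g=g-\Phi(U)=U+q .
$$
Then $\Pi\tilde g=u$ and $L\tilde g=Lq$. Since $E(U)$ does not depend on $v$, we have $P(vg)=P(vq)$. Hence
$$
\partial_tu=-\operatorname{div}\Pi P(vq),\qquad\partial_tU=-\chi\operatorname{div}\Pi P(vq). \tag{12}
$$
The operator $\chi\operatorname{div}$ is convolution with an integrable kernel, so no derivative is lost in $\partial_tU$. The function $\tilde g$ solves
$$
(\partial_t+T-L)\tilde g=F:=Q(g)-Lq-\partial_t\Phi(U)-T\Phi(U). \tag{13}
$$
We have $\Pi F=0$, because $\Pi Q=0$, $\Pi L=0$, $\Pi\Phi=0$ and $PT\Phi(U)=0$.

Since $a=E(U)+Pq$ and $\mathcal R(E(U))=0$,
$$
Q(g)-Lq=\big(\mathcal R(a)-\mathcal R(E(U))-BPq\big)-(\nu[a]-\nu)(q-Pq).
$$
Together with $|\Phi'(U)|\le C|U|$, this gives the pointwise bound
$$
|F_i|\le C\big(|a|+|U|\big)\big(|q_i|+|Pq|+|\partial_tU|+|v||\nabla U|\big). \tag{14}
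$$

**Proposition 8.** *There are $\sigma_0>0$ and $C_0\ge1$ with the following property. If $g$ solves (4) on a bounded time interval, $\|g\|_X\le\sigma_0$, and $\bar u\in Z$ satisfies $|\bar u|\le\sigma_0$, then*
$$
\|g-E(\bar u)\|_X+\|\nabla U\|_Y+\|q\|_{\mathcal Y}\le C_0\|g_0-E(\bar u)\|_*. \tag{15}
$$

*Proof.* By (12) and (14), $\|F\|_{\mathcal Y}\le C\sigma_0(\|q\|_{\mathcal Y}+\|\nabla U\|_Y)$. The function
$$\tilde g-\bar u=\big(g-E(\bar u)\big)-\big(\Phi(U)-\Phi(\bar u)\big) \tag{16}$$
also solves (13). Since $U-\bar u=\chi\Pi(g-E(\bar u))$, its initial norm is at most $C\|g_0-E(\bar u)\|_*$. Apply Proposition 7 and absorb $F$ by taking $\sigma_0$ small. This gives
$$\|u-\bar u\|_\infty+\|\nabla U\|_Y+\|q\|_{\mathcal Y}\le C\|g_0-E(\bar u)\|_*.$$
Finally, $g-E(\bar u)=q+E(U)-E(\bar u)$, which gives the bound in $X$. ∎

*Proof of Theorem 1(a).* The map $Q$ is affine in $g$, with coefficients polynomial in $Pg$. It is therefore Lipschitz on bounded subsets of $X$. Free transport preserves $\|\cdot\|_*$. Picard iteration gives a unique local solution, with existence time bounded below in terms of $\|g_0\|_*$.

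The map $t\mapsto g(t,\cdot+tv,v)\in L_x^\infty$ is Lipschitz, with a constant that is square integrable in $v$. Hence the $X$-norm on $(0,t_*)$ is continuous in $t_*$, and tends to $\|g_0\|_*$ as $t_*\to0$.

Choose $C_0\delta\le\sigma_0/2$. By (15) with $\bar u=0$, this norm never reaches $\sigma_0$. The solution is thus global, and (15) holds on $(0,\infty)$. For small $\delta$ we have $\rho_i>0$. The gain term in (1) is then nonnegative, so $h\ge0$ is preserved along characteristics. ∎

## 5. Decay

### 5.1 A Lyapunov functional

On the torus, let $\bar u$ be the spatial mean of $u$. It is conserved by (12), and $g_\infty=E(\bar u)$. On $\mathbb R^d$, set $\bar u=g_\infty=0$ and assume $\|g_0\|<\infty$.

In both cases $\|g(t)\|$ is locally bounded. Indeed, since $\mathcal R(0)=0$, equation (4) can be read as a linear equation for $g$ with bounded coefficients. Its Picard iterates converge both in $X$ and in $L^\infty_tL^2(\Omega;V)$ on bounded intervals.

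Let $H(t)$ be the integral (on the torus, the sum) over $\xi$ of $H_\xi$, evaluated at the Fourier transform of $\tilde g-\bar u$, with Plancherel's normalization. Put
$$\mathcal D=\|\tilde g^\perp\|^2+\|mu\|^2.$$
By (16), $H$ is comparable to $\|g-g_\infty\|^2$ when $\delta$ is small. From $q=\tilde g^\perp+(1-\chi)u$ and (12),
$$
\|q\|^2+\|\nabla U\|^2+\|\partial_tU\|^2\le C\mathcal D. \tag{17}
$$
So (14) gives $\|F\|^2\le C\delta^2\mathcal D$. After decreasing $\delta$, Lemma 4 yields
$$
H'+\kappa\mathcal D\le0. \tag{18}
$$

### 5.2 Proof of Theorem 1(b)

*Decay in $L^2$.* Nonzero frequencies satisfy $m^2\ge\kappa\ell^{-2}$. Hence $\mathcal D\ge\kappa\ell^{-2}H$, and (18) proves the first estimate.

*Optimality.* Take $g_0=z\cos(2\pi x_1/\ell)$ with a small nonzero $z\in Z$. Then $g_\infty=0$. By (17) and (18), $\int_0^\infty\|q\|^2dt\le C\|g_0\|^2$. Projecting (12) onto the frequencies $\pm2\pi e_1/\ell$ gives
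$$\|g(t)\|\ge(1-C\sqrt t/\ell)\|g_0\|.$$
So halving the norm takes a time at least $\kappa\ell^2$.

*Decay in $\|\cdot\|_*$.* Put $\bar g=g-g_\infty$, $\phi(t)=\|\bar g(t)\|_*$ and $\zeta(t)=\|U(t)-\bar u\|_\infty$. Then
$$
(\partial_t+T-L+\chi\Pi)\bar g=(U-\bar u)+\big(Q(g)-Q(g_\infty)-L\bar g\big).
$$
The last bracket has $*$-norm at most $C\delta\phi$. For small $\delta$, the second bound of Lemma 5 gives
$$\int_0^t\phi\le C\phi(0)+C\int_0^t\zeta.$$

By (15), $\zeta\le C\phi(0)$ and $[\nabla U]\le C\phi(0)$. The function $U-\bar u$ has mean zero. For $R\ge2\sqrt d\,\ell$, Morrey's inequality and periodicity therefore give
$$\zeta(t)\le C\ell\Big(R^{-d}\int_{B_R}|\nabla U(t)|^p\,dx\Big)^{1/p}.$$
Hölder's inequality then gives $\int_{R^2/2}^{R^2}\zeta\le C\ell R\,\phi(0)$. Summing over dyadic time intervals, we obtain
$$\int_0^{n^2\ell^2}\phi\,dt\le Cn\ell^2\phi(0)\qquad(n\ge1).$$
Hence $\phi(t_1)\le C\phi(0)/n$ for some $t_1\le n^2\ell^2$. Restart (15) at $t_1$. For a large $n$ independent of $\ell$, this gives $\phi(n^2\ell^2)\le\phi(0)/2$.

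The argument applies from any starting time, since $\|g\|_X\le C_0\delta$ globally. Iterating it, and using (15) between the steps, proves the second estimate. ∎

### 5.3 Proof of Theorem 1(c)

*A bound on $\hat u$.* Let $\Lambda=\|g_0\|_1+\|g_0\|^2$. Since $|\Phi(U)|\le C|U|^2$, we have $\|\tilde g(0)\|_1\le C\Lambda$. Apply Cauchy–Schwarz in $x$ to (14), for each $v$. With (17), this gives $|\hat F(t,\xi)|^2\le C\|g(t)\|^2\mathcal D(t)$. By (18),
$$\int_0^\infty|\hat F(t,\xi)|^2\,dt\le C\|g_0\|^4\le C\Lambda^2.$$

Let $b=e^{-(\nu+\tau)t}\hat{\tilde g}(0,\xi)$, so that $|Pb|\le C\Lambda e^{-\kappa t}$. The difference $f=\hat{\tilde g}-b$ solves
$$f'=(L-\tau)f+\hat F+(\nu+B)Pb,\qquad f(0)=0.$$
Estimate the contribution of $\hat F$ directly by Lemma 4. Estimate that of $(\nu+B)Pb$ by Duhamel's formula, Lemma 4 without source, and Minkowski's inequality. The result is
$$
\sup_t|f|+\Big(\int_0^\infty|f^\perp|^2dt\Big)^{1/2}\le C\Lambda. \tag{19}
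$$
In particular, $|\hat u|=|\Pi b+\Pi f|\le C\Lambda$.

*Upper bound.* We use Fourier splitting [S]. For $0<\varrho\le1$, separating the frequencies $|\xi|\le\varrho$ gives $H\le C\varrho^d\Lambda^2+C\varrho^{-2}\mathcal D$. By (18), for some $\kappa_1>0$,
$$H'+\kappa_1\varrho^2H\le C\varrho^{d+2}\Lambda^2.$$
Take $n=1+d/2$ and $\varrho^2=n/(n+\kappa_1t)$. Then $\frac d{dt}\big((n+\kappa_1t)^nH\big)\le C\Lambda^2$. Thus $H(t)\le C(H(0)+\Lambda^2)(1+t)^{-d/2}$, as claimed.

*Lower bound.* Projecting the equation for $f$ gives
$$
\hat u(t,\xi)=\beta(t,\xi)-\int_0^t\Pi\tau f^\perp\,ds,\qquad\beta=\Pi b(t)+\int_0^t\Pi\nu Pb\,ds .
$$
For every $t$, $\beta(t,0)=u_{\rm tot}:=\int u(0,x)\,dx$, which is nonzero by assumption. By dominated convergence and the factor $e^{-\nu t}$, we have $\beta(t,\xi)\to u_{\rm tot}$ as $\xi\to0$, uniformly in $t$.

By (19), the term containing $f^\perp$ is at most $C\Lambda|\xi|\sqrt t$. So for some $\kappa_2>0$ depending on $g_0$, and all large $t$, we have $|\hat u|\ge|u_{\rm tot}|/2$ on $|\xi|\le\kappa_2t^{-1/2}$. Plancherel's theorem concludes the proof. ∎

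## 6. Proof of Theorem 2

*Uniform bounds.* The function $g^\varepsilon(\varepsilon^2t,\varepsilon x,v)$ solves (4), with period $\ell/\varepsilon$ in the periodic case. The norms $\|\cdot\|_*$ and $\|\cdot\|_X$ are invariant under this scaling. The estimates of Theorem 1(a),(b) are therefore uniform in $\varepsilon$.

Put
$$U^\varepsilon=\chi_{1/\varepsilon}u^\varepsilon,\qquad q^\varepsilon=g^\varepsilon-E(U^\varepsilon),\qquad J^\varepsilon=\varepsilon^{-1}P(vq^\varepsilon).$$
Rescaling (15) gives
$$
\|g^\varepsilon\|_X+[\nabla U^\varepsilon]+[J^\varepsilon]+\varepsilon^{-1}\Big(\sum_ic_i\int[q_i^\varepsilon]^2\,d\mu_i\Big)^{1/2}\le C\delta. \tag{20}
$$
The moment equations are
$$
\partial_tu^\varepsilon+\operatorname{div}\Pi J^\varepsilon=0,\qquad\varepsilon^2\partial_tJ^\varepsilon+\operatorname{div}P(v\otimes v\,g^\varepsilon)=-\nu[a^\varepsilon]J^\varepsilon. \tag{21}
$$

*Compactness.* On compact cylinders in $t>0$, $U^\varepsilon$ is bounded in $L^p_tW^{1,p}_x$, and $\partial_tU^\varepsilon$ is bounded in $L^p_tW_x^{-1,p}$. By the Aubin–Lions lemma, along a subsequence $U^\varepsilon\to u$ strongly in $L^p_{\rm loc}$. We may also assume that $J^\varepsilon\rightharpoonup J$ in $L^p_{\rm loc}$.

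By (20), $\|u\|_\infty+[\nabla u]\le C\delta$, and $g^\varepsilon\to E(u)$ in $L^2_{\rm loc}$ with values in $V$. The bound in $X$ extends this convergence up to $t=0$.

*The limit equation.* The functions $a^\varepsilon$ are bounded and converge strongly. The second equation in (21) therefore gives $\theta\nabla E(u)=-\nu[E(u)]J$. By (9), the integrals of $|J^\varepsilon|$ over short initial time intervals are locally uniformly small. So the weak form of the first equation passes to the limit together with its initial datum:
$$
\partial_tu=\operatorname{div}\big(\mathbb D(u)\nabla u\big),\qquad\mathbb D(u)=\Pi\,\nu[E(u)]^{-1}\theta E'(u),\qquad u(0)=\Pi g_0 .
$$
With $\rho=c(1+E(u))$, this is (3).

*Uniqueness.* Note that $\mathbb D(0)=D$. Let $u_1,u_2$ be solutions with the same datum and $\|u_j\|_\infty+[\nabla u_j]\le\delta_1$. Their difference $W$ solves $\partial_tW-D\Delta W=\operatorname{div}G$, where
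$$
G=(\mathbb D(u_1)-D)\nabla W+(\mathbb D(u_1)-\mathbb D(u_2))\nabla u_2.
$$
Thus $[G]\le C\delta_1(\|W\|_\infty+[\nabla W])$. For small $\delta_1$, Lemma 6 gives $W=0$. Choosing $C\delta\le\delta_1$, we conclude that the whole family converges. ∎

## 7. Proof of Theorem 3

The equation is now $(\partial_t+v\cdot\nabla_x+K_i)h_i=(k\rho)_i$. We work with $h$, since the factors $c_i$ only change constants. In this section constants may depend on $\ell$ and $\lambda$.

*Existence of $\lambda_1$.* Let $\bar K=\min_{i\notin\mathcal M}K_i$, with $\bar K=\infty$ if all species move. Put $A(\lambda)=\operatorname{diag}(\varphi_i(\lambda))k$ for $\lambda<\bar K$. By Perron–Frobenius, its spectral radius is continuous and strictly increasing.

We have $\varphi_i(0)\le1/K_i$, strictly for moving species. The matrix $\operatorname{diag}(1/K_i)k$ is similar to a column-stochastic matrix. So the spectral radius of $A(0)$ is less than one. As $\lambda\uparrow\bar K$, some $\varphi_i$ tends to infinity. Since $i$ lies on a cycle, the spectral radius does too. Thus $\lambda_1\in(0,\bar K)$ exists and is unique.

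*The zero mode.* At $\xi=0$ the equation decouples into
$$\hat\rho'=(k-\operatorname{diag}K_i)\hat\rho,\qquad(\hat h_i-\hat\rho_i)'=-K_i(\hat h_i-\hat\rho_i)\quad(i\in\mathcal M).$$
This mode converges at every rate below $\min\{\lambda_0,\min_{\mathcal M}K_i\}$. Eigenvectors of the first equation, and the data $h_i=v_1$ in the second, exclude every larger rate.

*Nonzero modes.* Let $0<\lambda<\lambda_*$, so that $\lambda<K_i$ for all $i$. Duhamel's formula gives
$$
\hat\rho_i(t)=b_i(t)+\int_0^te^{-K_is-\theta_i|\xi|^2s^2/2}\,(k\hat\rho)_i(t-s)\,ds,\qquad|b_i(t)|\le Ce^{-K_it}|\hat h_0(\xi)| .
$$
Put $x_i=\sup_{s\le t}e^{\lambda s}|\hat\rho_i(s)|$. Since $|\xi|\ge2\pi/\ell$, we have componentwise
$$x\le C|\hat h_0(\xi)|\,(1,\dots,1)+A(\lambda)x.$$
The nonnegative matrix $A(\lambda)$ has spectral radius less than one. Hence $|\hat\rho(t)|\le Ce^{-\lambda t}|\hat h_0(\xi)|$, uniformly in $\xi\ne0$. Duhamel's formula gives the same bound for $\hat h$. Summing over the modes proves the estimate for $\lambda<\lambda_*$.

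*Sharpness.* It remains to exclude rates above $\lambda_1$ when $\lambda_1<\min_{\mathcal M}K_i$. Let $\varrho$ be a positive vector with $A(\lambda_1)\varrho=\varrho$, and let $\xi=2\pi e_1/\ell$. Define
$$
h_i=\frac{(k\varrho)_i}{K_i-\lambda_1+\mathrm i\,v\cdot\xi}\;e^{-\lambda_1t+\mathrm i\xi\cdot x}.
$$
Since $\int(K_i-\lambda_1+\mathrm i\,v\cdot\xi)^{-1}d\mu_i=\varphi_i(\lambda_1)$, its density is $\varrho_ie^{-\lambda_1t+\mathrm i\xi\cdot x}$. So $h$ is a solution. Its real part has mean zero and decays exactly like $e^{-\lambda_1t}$. ∎

## References

[ADSW] A. Arnold, J. Dolbeault, C. Schmeiser, T. Wöhrer, *Sharpening of decay rates in Fourier based hypocoercivity methods*, Springer INdAM Series 48 (2021), 1–50.

[BDMMS] E. Bouin, J. Dolbeault, S. Mischler, C. Mouhot, C. Schmeiser, *Hypocoercivity without confinement*, arXiv:1708.06180.

[CD] T. Crin-Barat, R. Danchin, *Global existence for partially dissipative hyperbolic systems in the $L^p$ framework, and relaxation limit*, arXiv:2201.06822.

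[CMT] J. A. Cañizo, S. Mischler, N. Tassi, *Self-similarity and diffusive limits for linear kinetic equations: a Wild sum approach*, arXiv:2605.24685.

[DFT] L. Desvillettes, K. Fellner, B. Q. Tang, *Trend to equilibrium for reaction-diffusion systems arising from complex balanced chemical reaction networks*, arXiv:1604.04536.

[DMS] J. Dolbeault, C. Mouhot, C. Schmeiser, *Hypocoercivity for linear kinetic equations conserving mass*, Trans. Amer. Math. Soc. 367 (2015), 3807–3828.

[FPS] G. Favre, M. Pirner, C. Schmeiser, *Hypocoercivity and reaction-diffusion limit for a nonlinear generation-recombination model*, Arch. Ration. Mech. Anal. 247 (2023), article 72.

[FS] G. Favre, C. Schmeiser, *Hypocoercivity and fast reaction limit for linear reaction networks with kinetic transport*, J. Stat. Phys. 178 (2020), 1319–1335; arXiv:1901.08288.

[HJ] F. Horn, R. Jackson, *General mass action kinetics*, Arch. Ration. Mech. Anal. 47 (1972), 81–116.

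[K] F. Kogelbauer, *Non-hydrodynamic solutions to the linear density-dependent BGK equation*, arXiv:2601.15259.

[KL] H. Koch, T. Lamm, *Geometric flows with rough initial data*, Asian J. Math. 16 (2012), 209–235.

[LSU] O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, *Linear and Quasi-linear Equations of Parabolic Type*, Amer. Math. Soc., 1968.

[NS] L. Neumann, C. Schmeiser, *A kinetic reaction model: decay to equilibrium and macroscopic limit*, Kinet. Relat. Models 9 (2016), 571–585.

[S] M. E. Schonbek, *$L^2$ decay for weak solutions of the Navier–Stokes equations*, Arch. Ration. Mech. Anal. 88 (1985), 209–222.
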